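\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\HS}{\mathrm{HS}}

\title{An explicit self-dual tensor product\\ of convex cones in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two convex cones have a smallest and a largest tensor product, and
duality exchanges them. We construct between them a symmetric functorial
tensor product which commutes with duality. It is defined for all proper
cones in dual pairs of vector spaces, with or without interior points,
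and it is the limit of an explicit iteration which halves the error at
each step. The same iteration works for operator systems in duality.
Self-dual functorial products were known to exist only in finite
dimensions, by Zorn's lemma. We also prove that all such products of
cones obey Tsirelson's bound, that they coincide on Lorentz cones, and
that they are not unique.
\\
\\
2020 Mathematics Subject Classification: 46A40, 46M05, 46L07, 52A07
\\
\\
{\sc keywords:} convex cones, tensor products, self-duality, operator
systems
\end{abstract}

\section{Introduction}

Let $X$, $X'$ be real vector spaces in separating duality, with pairing
$\la x,x'\ra$. Closure and continuity always refer to the weak topologies
of the pairing. A \emph{cone} is a nonempty set which is stable under
sums and nonnegative multiples. The \emph{dual} of a cone $C\subseteq X$
is
\[ C^*:=\{x'\in X'\,|\,\la x,x'\ra\geq 0\ \ \forall x\in C\},\]
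and the bipolar theorem says that $C^{**}=\cl C$. We call $C$
\emph{proper} if it is closed and
\[ C\cap(-C)=\{0\},\qquad C^*\cap(-C^*)=\{0\}.\]
The second condition means that $C-C$ is dense. The dual of a proper cone
is proper. Examples are the positive cones of $L^p$ spaces and of (the
self-adjoint parts of) $C^*$-algebras, paired with the Banach dual. The
dual pair is regarded as part of the data of $C$. A \emph{positive map}
$S:C\to C_1$ is a continuous linear map of the underlying spaces with
$S(C)\subseteq C_1$. Its adjoint is a positive map $S^*:C_1^*\to C^*$.

Take proper cones $C\subseteq X$, $D\subseteq Y$, and pair the algebraic
tensor product $X\otimes Y$ with $X'\otimes Y'$. Define
\begin{align*}
 C\omin D&:=\cl\Big\{\sum_{k=1}^r c_k\otimes d_k\,\Big|\,
            r\geq1,\ c_k\in C,\ d_k\in D\Big\},\\
 C\omax D&:=(C^*\omin D^*)^*.
\end{align*}
A (functorial) \emph{tensor product} is a rule $P$ which assigns to any
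two proper cones a closed cone $P(C,D)$, in such a way that
\[ C\omin D\subseteq P(C,D)\subseteq C\omax D,\qquad
   (S\otimes T)\,P(C,D)\subseteq P(C_1,D_1)\]
for all positive maps $S:C\to C_1$, $T:D\to D_1$. It is \emph{symmetric}
if the flip $x\otimes y\mapsto y\otimes x$ maps $P(C,D)$ onto $P(D,C)$,
and it is \emph{self-dual} if, for all $C$ and $D$,
\begin{equation}\label{eq:sd}
 P(C,D)^*=P(C^*,D^*).
\end{equation}
We refer to \cite{dobben} for the general theory of tensor products of
cones.

Neither $\omin$ nor $\omax$ is self-dual. For two cones of positive
semidefinite matrices they give the separable and the block-positive
matrices, while quantum theory uses the self-dual cone of all positive
semidefinite matrices, which lies in between. Condition \eqref{eq:sd}
asks for the same feature in a general probabilistic theory: states and
effects are to be composed by one rule. De les Coves, van der Eyden and
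Netzer~\cite{beyond} raised the problem of finding a self-dual tensor
product for general convex cones.

Barker and Foran~\cite{barker-foran} proved that a cone in Euclidean
space which is contained in its dual can be enlarged to a self-dual cone.
Arai and Hayashi~\cite{arai-hayashi} studied such enlargements under
group symmetries. Netzer~\cite{netzer} then proved that self-dual
functorial tensor products exist for \emph{finite-dimensional} proper
cones and for finite-dimensional operator systems. His proof takes a
maximal element given by Zorn's lemma, and so it does not tell which
tensors belong to the product. Its last step compares boundaries and
interiors of cones, whereas infinite-dimensional cones often have empty
interior. Recently Dannem\"uller and Netzer~\cite{dann-netzer} set up a
duality for infinite-dimensional operator systems and constructed the
smallest and the largest product in that setting. As far as we know, the
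problem has remained open in infinite dimensions, and no explicit
solution has been given in finite dimensions.

We settle both points. For cones $A\subseteq B$ in a vector space, put
\begin{equation}\label{eq:mean}
 M(A,B):=\{z\,|\,\exists\, e\in A:\ z+e\in A,\ z-e\in B\}.
\end{equation}
Start from $P_0(C,D):=C\omin D$ and define
\begin{equation}\label{eq:iter}
 P_{n+1}(C,D):=\cl M\big(P_n(C,D),\,P_n(C^*,D^*)^*\big).
\end{equation}
Our main result, Theorem~\ref{th:main}, states that
$\cl\bigcup_nP_n(C,D)$ is a symmetric self-dual tensor product on the
class of all proper cones.

The frame of the proof is a familiar one. One considers the objects which
are comparable with their own dual, and shows that an object which is not
self-dual can be improved within this family. This is the scheme of
\cite{barker-foran,netzer}, and of Svaiter's theorem on self-conjugate
convex representations of monotone operators~\cite{svaiter}. To improve
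an object by averaging it with its dual is also an old device, used for
norms by Asplund~\cite{asplund}, for tight spans by Dress~\cite{dress},
and for convex bodies by Milman and Rotem~\cite{milman-rotem}. These
averages are taken between functions, or between bodies with a common
origin. A cone has no distinguished base or origin, and positive maps
would not respect a choice of one. The new ingredient is the operation
\eqref{eq:mean}, which needs no such choice.

\section{Proof of the Main Theorem}

We begin with the properties of $M$. A vector $e$ as in \eqref{eq:mean}
will be called a \emph{witness} for $z$.

\begin{proposition}\label{pr:mean}
Let $Z$, $Z'$ be a dual pair and let $A\subseteq B$ be cones in $Z$.
\begin{enumerate}
\item[(a)] $M(A,B)$ is a cone, and $A\subseteq M(A,B)\subseteq B$.
\item[(b)] If $R$ is linear and $A_1\subseteq B_1$ are cones with
 $R(A)\subseteq A_1$, $R(B)\subseteq B_1$, then
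 $R(M(A,B))\subseteq M(A_1,B_1)$.
\item[(c)] If $z\in B$, $e\in A$ and $z+e\in A$, then
 $z+\frac12e\in M(A,B)$.
\item[(d)] If $A'\subseteq B'$ are cones in $Z'$ with $A'\subseteq B^*$
 and $B'\subseteq A^*$, then $M(A',B')\subseteq M(A,B)^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
Witnesses can be added and multiplied by nonnegative scalars, so $M(A,B)$
is stable under these operations. The vector $0$ is a witness for every
$z\in A$. If $e$ is a witness for $z$, then $z=(z-e)+e\in B$. This proves
(a). In (b), if $e$ is a witness for $z$, then $Re$ is a witness for
$Rz$. In (c), $\frac12e$ is a witness for $z+\frac12e$.

For (d), take $z\in M(A,B)$ and $z'\in M(A',B')$, with witnesses $e$ and
$e'$. Expanding the pairings, we get
\[ 2\la z,z'\ra=\la z+e,\,z'-e'\ra+\la z-e,\,z'+e'\ra+2\la e,e'\ra.\]
The three terms on the right pair $A$ with $B'$, $B$ with $A'$, and $A$
with $A'$. Hence each of them is nonnegative.
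\end{proof}

To treat cones and operator systems together we use the following
setting, a dimension-free variant of the cone systems of
\cite{beyond,netzer}. Let $I$ be a class of indices with an involution
$i\mapsto i^*$. For each $i$ we are given a vector space $Z_i$, in
separating duality with $Z_{i^*}$, and the pairings for $i$ and $i^*$
agree: $\la z,z'\ra=\la z',z\ra$. We are also given a class of continuous
linear maps $R:Z_i\to Z_j$, called \emph{admissible}, such that the
adjoint $R^*:Z_{j^*}\to Z_{i^*}$ of an admissible map is admissible.

A \emph{system} $P$ is a family of closed cones $P(i)\subseteq Z_i$ with
$R(P(i))\subseteq P(j)$ for every admissible $R:Z_i\to Z_j$. Inclusion of
systems is understood indexwise. Define
\[ P^\vee(i):=P(i^*)^*.\]
This is a system, because $\la Rz,w\ra=\la z,R^*w\ra\geq0$ for
$z\in P^\vee(i)$ and $w\in P(j^*)$. The map $P\mapsto P^\vee$ reverses
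inclusions, and $P^{\vee\vee}=P$ by the bipolar theorem. When
$P\subseteq P^\vee$, put
\[ P^+(i):=\cl M\big(P(i),P^\vee(i)\big).\]

\begin{proposition}\label{pr:step}
If $P$ is a system with $P\subseteq P^\vee$, then $P^+$ is a system and
\[ P\subseteq P^+\subseteq (P^+)^\vee\subseteq P^\vee.\]
\end{proposition}
\begin{proof}
By Proposition~\ref{pr:mean}(a),(b) and the continuity of admissible
maps, $P^+$ is a system which contains $P$. Dualizing this inclusion
gives $(P^+)^\vee\subseteq P^\vee$. Now fix $i$ and put
\[ A=P(i),\quad B=P^\vee(i),\quad A'=P(i^*),\quad B'=P^\vee(i^*).\]
Then $A'=B^*$ and $B'=A^*$. By Proposition~\ref{pr:mean}(d), the pairing
is nonnegative on $M(A,B)\times M(A',B')$. Since it is separately
continuous, it is nonnegative on $P^+(i)\times P^+(i^*)$. This means that
$P^+(i)\subseteq(P^+)^\vee(i)$.
\end{proof}

The step can therefore be repeated. For a system $P\subseteq P^\vee$
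define
\[ P_0:=P,\qquad P_{n+1}:=(P_n)^+,\qquad
   P_\infty(i):=\cl\bigcup_{n\geq0}P_n(i).\]
To identify the limit we need no interior points. It is enough that the
gap between $P$ and $P^\vee$ can be bridged by vectors of $P$.

\begin{theorem}\label{th:system}
Let $P$ be a system such that $P\subseteq P^\vee$ and
\begin{equation}\label{eq:span}
 P^\vee(i)\subseteq P(i)-P(i)\qquad\forall i\in I.
\end{equation}
Then $P_\infty$ is a system and
$P\subseteq P_\infty=(P_\infty)^\vee\subseteq P^\vee$. Moreover, if
$z\in Z_i$, $e\in P(i)$ and $z+e\in P(i)$, then
\begin{equation}\label{eq:test}
 z\in P_\infty(i)\iff z+2^{-n}e\in P_n(i)\quad\forall n\geq0.
\end{equation}
\end{theorem}
\begin{proof}
The systems $P_n$ increase, so $P_\infty$ is a system containing $P$, and
\[ (P_\infty)^\vee(i)=\bigcap_{n\geq0}(P_n)^\vee(i)\subseteq P^\vee(i).\]
Given $m$ and $n$, let $k=\max\{m,n\}$. By Proposition~\ref{pr:step},
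\[ P_m\subseteq P_k\subseteq(P_k)^\vee\subseteq(P_n)^\vee.\]
Hence $P_\infty\subseteq(P_\infty)^\vee$.

Take $z\in(P_\infty)^\vee(i)$, and any $e\in P(i)$ with $z+e\in P(i)$.
Such an $e$ exists by \eqref{eq:span}. We claim that
\begin{equation}\label{eq:half}
 z+2^{-n}e\in P_n(i)\qquad\forall n\geq0.
\end{equation}
This holds for $n=0$. Suppose that it holds for some $n$. Since
$z\in(P_n)^\vee(i)$ and $2^{-n}e\in P_n(i)$,
Proposition~\ref{pr:mean}(c) gives $z+2^{-n-1}e\in P_{n+1}(i)$. The claim
follows by induction.

As $P_\infty(i)$ is closed, \eqref{eq:half} implies $z\in P_\infty(i)$.
Thus $P_\infty=(P_\infty)^\vee$. The last two arguments also prove the
two implications in \eqref{eq:test}.
\end{proof}

In particular, under the hypotheses of the theorem, a member $Q$ of the
family $\{Q\,|\,P\subseteq Q\subseteq Q^\vee\}$ is maximal exactly when
$Q=Q^\vee$. Indeed, $Q$ inherits \eqref{eq:span} from $P$, so a maximal
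$Q$ equals $Q_\infty$. Conversely, if $Q=Q^\vee$ and
$Q\subseteq Q'\subseteq(Q')^\vee$, then $Q'\subseteq Q^\vee=Q$.

It remains to verify \eqref{eq:span} for tensor products. The cones $C$
and $D$ need not span their spaces, but a tensor in $C\omax D$ only
involves vectors from their spans.

\begin{proposition}\label{pr:span}
Let $C\subseteq X$, $D\subseteq Y$ be proper cones and $u\in C\omax D$.
There exists $e\in C\omin D$ such that $u+e\in C\omin D$. If also
$-u\in C\omax D$, then $u=0$.
\end{proposition}
\begin{proof}
We may assume $u\neq0$. Write $u=\sum_{k=1}^r x_k\otimes y_k$, where the
$x_k$ are linearly independent and so are the $y_k$. For $y'\in D^*$, the
vector
\[ u(y'):=\sum_{k=1}^r\la y_k,y'\ra\,x_k\]
is nonnegative on $C^*$. Hence $u(y')\in C$.

The vectors $(\la y_k,y'\ra)_{k\leq r}$, with $y'\in D^*$, span $\R^r$.
Otherwise a nontrivial linear combination of the $y_k$ would vanish on
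$D^*$, and so it would lie in $D\cap(-D)=\{0\}$. It follows that every
$x_k$ is a linear combination of vectors $u(y')$ with $y'\in D^*$.
Therefore $x_k=c_k-\tilde c_k$ with $c_k,\tilde c_k\in C$. In the same
way $y_k=d_k-\tilde d_k$ with $d_k,\tilde d_k\in D$. Put
\[ e:=\sum_{k=1}^r\big(c_k\otimes\tilde d_k+\tilde c_k\otimes d_k\big).\]
Then
$u+e=\sum_k(c_k\otimes d_k+\tilde c_k\otimes\tilde d_k)\in C\omin D$.

If $-u\in C\omax D$ too, then $u(y')\in C\cap(-C)=\{0\}$ for all
$y'\in D^*$. So all the $x_k$ vanish, which is impossible for $u\neq0$.
\end{proof}

For a tensor product $P$ we write $P^\vee(C,D):=P(C^*,D^*)^*$.

\begin{theorem}\label{th:main}
The iteration \eqref{eq:iter}, started from $\omin$, defines a symmetric
self-dual tensor product
\[ P_\infty(C,D)=\cl\bigcup_{n\geq0}P_n(C,D)\]
on the class of all proper cones, and each $P_\infty(C,D)$ is proper. For
every $u\in C\omax D$ there is $e\in C\omin D$ with $u+e\in C\omin D$,
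and for any such $e$,
\[ u\in P_\infty(C,D)\iff u+2^{-n}e\in P_n(C,D)\quad\forall n\geq0.\]
More generally, the iteration started from any tensor product
$P\subseteq P^\vee$ gives a self-dual tensor product which contains $P$,
and which is symmetric if $P$ is.
\end{theorem}
\begin{proof}
Let $I$ be the class of ordered pairs of proper cones $C\subseteq X$,
$D\subseteq Y$, with
\[ (C,D)^*=(C^*,D^*),\qquad Z_{(C,D)}=X\otimes Y.\]
Declare admissible the maps $S\otimes T$ with $S$ and $T$ positive. In
the symmetric case declare the flips admissible as well. The adjoint of
$S\otimes T$ is $S^*\otimes T^*$, and the adjoint of a flip is a flip.
So we are in the setting of Theorem~\ref{th:system}. The (symmetric)
tensor products are exactly the systems which lie between $\omin$ and
$(\omin)^\vee=\omax$.

Let $P\subseteq P^\vee$ be a tensor product, for instance $P=\omin$. By
Proposition~\ref{pr:span},
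\[ P^\vee(C,D)\subseteq C\omax D\subseteq
   (C\omin D)-(C\omin D)\subseteq P(C,D)-P(C,D).\]
Thus \eqref{eq:span} holds. By Theorem~\ref{th:system}, $P_\infty$ is a
system between $P$ and $P^\vee$, it satisfies \eqref{eq:sd}, and
membership is described by \eqref{eq:test}. Finally, $P_\infty(C,D)$ and
its dual are contained in $C\omax D$ and $C^*\omax D^*$. By
Proposition~\ref{pr:span} neither contains a line, so $P_\infty(C,D)$ is
proper.
\end{proof}

If $C$ and $D$ are polyhedral cones in finite dimensions, each $P_n(C,D)$
is polyhedral and is obtained by finitely many projections and
dualizations.

The theorem does not extend to all closed cones. Take $X=Y=\R$, $C=\R$
and $D=\{0\}$, so that $C^*=D$ and $D^*=C$. A symmetric self-dual product
would satisfy $P(C,D)^*=P(D,C)=P(C,D)$, and so $P(C,D)$ would be a
half-line. But it would also be invariant under the positive map
$-1:C\to C$.

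\section{Applications}

We first consider operator systems, in the framework of
\cite{dann-netzer}. Let $\Her_m$ be the space of Hermitian $m\times m$
matrices. An \emph{operator system} $\mathcal C$ on a real space $X$ is a
sequence of cones $C_m\subseteq\Her_m\otimes X$ which contain no line,
are compatible with the conjugations $c\mapsto\gamma^*c\gamma$ by
rectangular complex matrices, and have Archimedean order units
$I_m\otimes1_{\mathcal C}$. It is \emph{in duality} with an operator
system $\mathcal C^*$ on $X'$ if, for each $m$, the two cones at level
$m$ are the duals of each other. Here $\Her_m$ is paired with itself by
the trace. Every operator system with a separable $C^*$-envelope is in
duality with some operator system \cite{dann-netzer}. As for cones, we
regard $\mathcal C^*$ as part of the data of $\mathcal C$.

Let $\mathcal C\omin\mathcal D$ be given at level $m$ by the closed cone
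generated by the elements $\gamma^*(c\otimes d)\gamma$, where $c\in C_s$,
$d\in D_t$ and $\gamma$ is an $st\times m$ matrix. Let
$\mathcal C\omax\mathcal D$ be the levelwise dual of
$\mathcal C^*\omin\mathcal D^*$. (The names are opposite to those of
\cite{kptt}.) We use the following facts from
\cite[Sec.~3.5]{dann-netzer}: both are operator systems with unit
$1_{\mathcal C}\otimes1_{\mathcal D}$, and
$\mathcal C\omin\mathcal D\subseteq\mathcal C\omax\mathcal D$.

\begin{theorem}\label{th:os}
The iteration \eqref{eq:iter}, applied at each matrix level, gives an
operator system $P_\infty(\mathcal C,\mathcal D)$ between
$\mathcal C\omin\mathcal D$ and $\mathcal C\omax\mathcal D$, which is in
duality with $P_\infty(\mathcal C^*,\mathcal D^*)$. This product is
symmetric, and functorial for continuous completely positive maps.
\end{theorem}
\begin{proof}
Take as indices the triples $(\mathcal C,\mathcal D,m)$, with
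\[ (\mathcal C,\mathcal D,m)^*=(\mathcal C^*,\mathcal D^*,m),\qquad
   Z_{(\mathcal C,\mathcal D,m)}=\Her_m\otimes X\otimes Y.\]
The admissible maps are the conjugations, the flips, and the maps
$\mathrm{id}\otimes S\otimes T$ with $S$, $T$ continuous and completely
positive. Each of the three classes is stable under adjoints. These maps
send generators of $\omin$ to generators, so $\omin$ is a system. It is
contained in its dual $\omax$. Its cones have order units, so they span
their spaces and \eqref{eq:span} holds. Hence Theorem~\ref{th:system}
applies.

The resulting cones are compatible with conjugations. They contain no
line, because they lie in $\omax$. The unit is an order unit for them,
because they contain $\omin$, and it is Archimedean because they are
closed. So they form an operator system, and the remaining assertions are
those of Theorem~\ref{th:system}.
\end{proof}

We now return to cones, and ask how far \eqref{eq:sd} determines the
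product. For $1\leq p\leq\infty$ let
\[ K_p^n:=\{(t,x)\in\R\times\R^n\,|\,\|x\|_p\leq t\}.\]
Its dual is $K_q^n$, where $1/p+1/q=1$. We write tensors as matrices, so
that $(S\otimes T)u=SuT^{\mathsf T}$ and
$\la u,w\ra=\tr(u^{\mathsf T}w)$. We denote by $\lambda\oplus U$ the
block diagonal matrix with corner entry $\lambda$ and lower right block
$U$. The map $\sigma:=1\oplus(-I)$ is an automorphism of every $K_p^n$.

The product $K_\infty^2\omax K_\infty^2$ is the cone of no-signalling
correlations for two binary measurements per party, where the CHSH
expression reaches the value $4$. In quantum theory its maximum is
$2\sqrt2$, by a theorem of Tsirelson~\cite{tsirelson}. Janotta, Gogolin,
Barrett and Brunner~\cite{janotta} obtained this bound for a special
class of states, the inner product states. For a self-dual product it
holds for all states of all pairs of systems.

\begin{proposition}\label{pr:chsh}
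Let $P$ be a self-dual tensor product and $u\in P(C,D)$. Let $f_k\in X'$,
$g_k\in Y'$, $k=0,1,2$, satisfy $f_0\pm f_k\in C^*$ and
$g_0\pm g_k\in D^*$ for $k=1,2$. Then
\[ \big|\la u,\,f_1\otimes g_1+f_1\otimes g_2+f_2\otimes g_1
   -f_2\otimes g_2\ra\big|\leq2\sqrt2\,\la u,f_0\otimes g_0\ra.\]
The constant $2\sqrt2$ is attained for $C=D=K_\infty^2$.
\end{proposition}
\begin{proof}
The triples $(f_k)$ and $(g_k)$ define positive maps into $K_\infty^2$.
By functoriality it suffices to consider
$u\in W:=P(K_\infty^2,K_\infty^2)$ and the coordinate functionals. Let
$u_0\geq0$ be the corner entry of $u$ and $U$ its lower right block. Put
\[ H:=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad\beta:=\la U,H\ra.\]
We must show that $\beta^2\leq8u_0^2$. The map $R:=1\oplus\frac12H$ is an
isomorphism of $K_\infty^2$ onto $K_1^2$, so \eqref{eq:sd} gives
$W^*=(R\otimes R)W$.

Let $G$ be the group of the eight signed $2\times2$ permutation matrices.
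For $g\in G$, the matrix $g':=\frac12HgH$ also lies in $G$. The average
of $g$ over $G$ is $0$, and the average of $gNg^{\mathsf T}$ is
$\frac12(\tr N)I$ for every matrix $N$. So the average of
$((1\oplus g)\otimes(1\oplus g'))u$ is $u_0\oplus\frac\beta4H$, and this
tensor belongs to $W$. Applying $\sigma$ to one factor, we find
$u_0\oplus(-\frac\beta4H)\in W$. Since $H^2=2I$,
\[ 0\leq\Big\la u_0\oplus\big(-\tfrac\beta4H\big),\,
   (R\otimes R)\big(u_0\oplus\tfrac\beta4H\big)\Big\ra
   =u_0^2-\frac{\beta^2}8.\]
This proves the bound. In turn, the bound gives, for every $u\in W$,
\[ \big\la 1\oplus\tfrac1{\sqrt2}H,\,(R\otimes R)u\big\ra
   =u_0+\frac\beta{2\sqrt2}\geq0.\]
Hence $1\oplus\frac1{\sqrt2}H\in W^{**}=W$, and this tensor attains the
bound.
\end{proof}

On Lorentz cones the whole product is determined, and so the limit of
\eqref{eq:iter} has a closed form there. By a \emph{Lorentz map} we mean
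a linear automorphism of $K_2^n$ which preserves $t^2-\|x\|_2^2$. The
Hilbert--Schmidt norm is denoted by $\|\cdot\|_{\HS}$. The normal form in
the proof is a known one, of Sinkhorn type; see \cite{aubrun-mh}.

\begin{proposition}\label{pr:lorentz}
For every self-dual tensor product $P$,
\[ P(K_2^n,K_2^m)=\cl\big\{S(\lambda\oplus U)T^{\mathsf T}\,\big|\,
   \|U\|_{\HS}\leq\lambda,\ S,T\text{ Lorentz maps}\big\}.\]
\end{proposition}
\begin{proof}
Put $W:=P(K_2^n,K_2^m)$. By \eqref{eq:sd}, $W=W^*$. If
$\lambda\oplus U\in W$, then $\lambda\geq0$ and
$\lambda\oplus(-U)\in W$. Pairing these two tensors gives
$\|U\|_{\HS}\leq\lambda$. Conversely, suppose $\|U\|_{\HS}\leq\lambda$
and take $w\in W$. The block diagonal part of $w$ is
$\frac12(w+(\sigma\otimes\sigma)w)=:\mu\oplus V$. It lies in $W$, so
$\|V\|_{\HS}\leq\mu$. Then
$\la\lambda\oplus U,w\ra=\lambda\mu+\la U,V\ra\geq0$, and hence
$\lambda\oplus U\in W^*=W$.

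The cone $W$ is invariant under Lorentz maps in each factor, and it is
the closure of its interior. So it remains to bring an interior point $u$
to block diagonal form. There is $\varepsilon>0$ such that
$a^{\mathsf T}ub\geq\varepsilon\|a\|_2\|b\|_2$ for all $a\in K_2^n$,
$b\in K_2^m$. Therefore $a^{\mathsf T}ub$ attains its minimum on the
product of the two hyperboloids $t=(1+\|x\|_2^2)^{1/2}$. Lorentz maps act
transitively on each hyperboloid, and their transposes are Lorentz maps.
After replacing $u$ by some $SuT^{\mathsf T}$, we may assume that the
minimum is attained at $a=(1,0)$, $b=(1,0)$. The first order conditions
at this point say that the off-diagonal blocks of $u$ vanish.
\end{proof}

Uniqueness fails as soon as a cube of large dimension is combined with a
Lorentz cone.

\begin{proposition}\label{pr:two}
If $n>9^4$, there are two symmetric self-dual tensor products which
differ on the pair $(K_\infty^n,K_2^n)$.
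\end{proposition}
\begin{proof}
Define
\[ t_\infty:=\tfrac13,\qquad t_1:=-\tfrac13n^{-3/4},\qquad
   z_p:=1\oplus t_pI\quad(p=1,\infty).\]
Then $\la z_\infty,z_1\ra=1-n^{1/4}/9<0$. By \eqref{eq:sd}, no self-dual
product $P$ has both $z_\infty\in P(K_\infty^n,K_2^n)$ and
$z_1\in P(K_1^n,K_2^n)$. So it suffices to find, for each
$p\in\{1,\infty\}$, a symmetric self-dual product with
$z_p\in P(K_p^n,K_2^n)$.

Fix $p$, let $q$ be the conjugate exponent, and write $z=z_p$, $t=t_p$.
We have
\begin{equation}\label{eq:third}
 |t\la x,y\ra|\leq\tfrac13\qquad
 \text{whenever }\|x\|_q\leq1,\ \|y\|_2\leq1.
\end{equation}
In particular $z\in K_p^n\omax K_2^n$. Let $Q(C,D)$ be the closed cone
generated by $C\omin D$ and by all tensors $(S\otimes T)z$, where $S$ and
$T$ are positive maps into $C$ and $D$, defined on $K_p^n$ and $K_2^n$ in
either order. Then $Q$ is a symmetric tensor product. By
Theorem~\ref{th:main} we only have to prove that $Q\subseteq Q^\vee$,
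that is, that the generators of $Q(C,D)$ and of $Q(C^*,D^*)$ pair
nonnegatively. This is clear if one of them lies in $\omin$. Otherwise,
passing to adjoints and flipping if necessary, we are led to the
inequality $\la z,(S\otimes T)z\ra\geq0$ for positive maps
\begin{center}
(i) $S:K_p^n\to K_q^n$, $T:K_2^n\to K_2^n$,\quad or\quad
(ii) $S:K_2^n\to K_q^n$, $T:K_p^n\to K_2^n$.
\end{center}

A positive map $K_r^n\to K_s^n$ has the form
$(\tau,x)\mapsto(a\tau+\la\phi,x\ra,\ \tau\psi+S_0x)$, with
\[ \|\psi\pm S_0x\|_s\leq a\pm\la\phi,x\ra\qquad
   \text{whenever }\|x\|_r\leq1.\]
It follows that $\|\psi\|_s$, the norm of $\phi$ as a functional on
$\ell_r^n$, and the norm of $S_0:\ell_r^n\to\ell_s^n$ are all at most
$a$. So we may assume that $S$ and $T$ have corner entry $1$. Denoting
the blocks of $T$ by $\phi'$, $\psi'$, $T_0$, we have
\[ \la z,(S\otimes T)z\ra
   =1+t\la\phi,\phi'\ra+t\la\psi,\psi'\ra+t^2\la S_0,T_0\ra.\]
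In both cases \eqref{eq:third} applies to each of the two middle terms.
It remains to show that $t^2|\la S_0,T_0\ra|\leq\frac13$.

Let $p=1$. The entries of $S_0$ are bounded by $1$ and the columns of
$T_0$ have Euclidean norm at most $1$. So
$|\la S_0,T_0\ra|\leq\|S_0\|_{\HS}\|T_0\|_{\HS}\leq n^{3/2}$, which is
enough.

Let $p=\infty$, and let $\xi$ be a uniformly random vector of signs. In
case (i) the rows of $T_0$ have Euclidean norm at most $1$. If $\rho_k$
are the rows of $S_0$, Khintchine's inequality gives
\[ |\la S_0,T_0\ra|\leq\sum_k\|\rho_k\|_2
   \leq\sqrt3\;\mathbb E\|S_0\xi\|_1\leq\sqrt3.\]
In case (ii), $T_0$ and $S_0^{\mathsf T}$ are contractions from
$\ell_\infty^n$ to $\ell_2^n$. Hence
$\|T_0\|_{\HS}^2=\mathbb E\|T_0\xi\|_2^2\leq1$, and likewise
$\|S_0\|_{\HS}\leq1$. So $|\la S_0,T_0\ra|\leq1$. As $t^2=\frac19$, both
estimates suffice.
\end{proof}

All the products above are defined on algebraic tensor products. We make
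no claim about their completions, or about associativity.

\end{document}
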